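\documentclass[times,sort&compress,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand*{\IE}{\mathrm{E}}
\newcommand*{\IN}{\mathbb{N}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\begin{frontmatter}

\title{A moment proof of the Mai--Wang decomposition for $\ell_p$-norm symmetric survival functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decomposition of Mai and Wang for $\ell_p$-norm symmetric survival functions rests on an explicit Williamson inversion of $x\mapsto(1-x^{1/p})_+^{d-1}$, in every order $k\le d$, by a finite mixture of beta distributions. We give a short proof of this theorem. The mixture is the law of a uniform order statistic whose index is driven by a Markov chain, and each step of the chain multiplies the moments by a factor that does not depend on the current state. Existence, uniqueness and the form of the solution all follow from this one computation. The only prerequisites are the moments of the beta distribution and the fact that a law on $[0,1]$ is determined by its moments.
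\end{abstract}

\begin{keyword}
Archimedean copula \sep beta mixture \sep order statistics \sep Williamson transform
\MSC[2020] 60E05 \sep 60E10 \sep 62H05
\end{keyword}

\end{frontmatter}

\section{Introduction}
Let $p\ge1$ be a real number with reciprocal $\theta:=1/p$. A measure $\mu$ on $(0,\infty)^d$ has an $\ell_p$-norm symmetric survival function with generator $\varphi$ if
\begin{gather}
\mu\big((\bm{x},\bm{\infty})\big)=\varphi\big(\norm{\bm{x}}_p\big),\quad \bm{x}>\bm{0}.
\label{sf}
\end{gather}
Probability measures of this form underlie Archimedean copulas \cite{mcneil09} and logistic Archimax copulas \cite{charpentier14}. For $d$-monotone $\varphi$, Mai and Wang \cite{maiwang21} split $\mu$ into a radial part, a power of the uniform distribution on the unit simplex, and a scalar factor $V_p$ that does not depend on $\varphi$. The difficulty is to find the law of $V_p$. It is the case $k=d$ of the following problem: given integers $1\le k\le d$, find all positive random variables $V$ with
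\begin{gather}
\IE\Big[\Big(1-\frac{x}{V^p}\Big)_+^{k-1}\Big]=\big(1-x^{\theta}\big)_+^{d-1},\quad x>0,
\label{willi}
\end{gather}
where $y_+^0$ stands for $1_{\{y>0\}}$.

Their main result \cite[Theorem 4]{maiwang21} identifies the solution, which is unique in law. Write $\beta_{a,b}$ for the cdf of the beta distribution with parameters $a,b>0$, and $\beta_{a,0}$ for the cdf of the constant $1$. Then the cdf of $V$ is
\begin{gather}
F_d^k=\sum_{i=1}^{k}a_i^{(k)}\,\beta_{k+1-i,\,d-k-1+i},
\label{mix}
\end{gather}
with non-negative weights of total mass one. These are given by $a_1^{(1)}=1$ and
\begin{gather}
a^{(k)}_i=a^{(k-1)}_{i}\,\theta\,\frac{k-i}{k-1}+a^{(k-1)}_{i-1}\,\Big(1-\theta\,\frac{k-i+1}{k-1}\Big),\quad 1\le i\le k,\quad k\ge2,
\label{rec}
\end{gather}
under the convention $a_0^{(k-1)}=a_k^{(k-1)}=0$.

The proof in \cite{maiwang21}, which is the only one we know of, has four stages. Existence and uniqueness are deduced from Williamson's theorem \cite{williamson56} and a composition theorem for higher-order monotone functions. A differential equation then gives a recursion for $F_d^k$ in both $k$ and $d$, one of whose coefficients may be negative. Next, two identities for incomplete beta functions are established. Finally, an induction uses them to rearrange the signed recursion into a convex combination.

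The present article replaces all four stages by one moment computation. We start from a Markov chain that \cite[Lemma 5]{maiwang21} introduces after the theorem, as a device for sampling from (\ref{mix}). In this form the moments of the mixture are products, and they are exactly the moments that (\ref{willi}) prescribes. The dimension $d$ stays fixed, nothing is differentiated, and no theory of $d$-monotone functions is needed.

Section \ref{sec_back} lists the two standard facts that we use and credits related work. Section \ref{sec_main} contains the proof. Section \ref{sec_sf} recalls how the decomposition of $\mu$ follows, and the Appendix recovers the signed recursion as a by-product.

\section{Background on beta distributions and their moments}\label{sec_back}
The proof relies on the following two facts.
\begin{itemize}
\item[(i)] If $X\sim\beta_{j,d-j}$ with integers $1\le j\le d$, Euler's beta integral gives
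\begin{gather*}
\IE[X^s]=\frac{\Gamma(j+s)\,\Gamma(d)}{\Gamma(j)\,\Gamma(d+s)}=\prod_{t=j}^{d-1}\Big(1+\frac{s}{t}\Big)^{-1},\quad s\ge0.
\end{gather*}
For $j=d$ the product is empty, in agreement with $X\equiv1$.
\item[(ii)] If $X\ge0$ and $Y\in[0,1]$ satisfy $\IE[X^n]=\IE[Y^n]$ for all $n\in\IN$, then $X\sim Y$. Indeed, bounded moments force $X\le1$ almost surely, and polynomials are dense in $C[0,1]$.
\end{itemize}

Two ideas in the argument have earlier sources, although no result is imported from them. First, we read the left-hand side of (\ref{willi}) as the survival function of a product with an independent beta variable. This view of the Williamson transform is standard, see \cite{mcneil09}. Second, for $p>1$ the chain of Mai and Wang has the same law as the number of tables in the Chinese restaurant process with parameters $(\theta,0)$. In that setting, the cancellation in (\ref{key}) below amounts to the martingale property of the likelihood ratio between the parameters $(\theta,n)$ and $(\theta,0)$, which Pitman uses to prove \cite[Theorem 3.8]{pitman06}. Our contribution is the observation that, up to normalization, this martingale consists of the moments of uniform order statistics, and that this settles (\ref{willi}).

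\begin{remark}[A related identity for gamma variables]
Let $p>1$, let $G_j$ be a standard gamma variable with shape $j$, let $S$ have Laplace transform $x\mapsto\exp(-x^\theta)$, and let $N_k$ be the number of tables after $k$ customers, all independent. Ho, James and Lau \cite[Section 2.1]{ho18} obtain $G_k/S\sim G_{N_k}^p$ from the theory of Gibbs partitions. The factorization (\ref{product}) below, with $V=W_{(N_k)}$, is the counterpart of this identity for beta variables.
\end{remark}

\section{The law of $V_p$ from its moments}\label{sec_main}
Fix integers $1\le k\le d$. Let $W_{(1)}\le\dots\le W_{(d-1)}$ be an ordered sample of $d-1$ independent uniform variables on $[0,1]$, and put $W_{(d)}:=1$. Only the marginal laws $W_{(j)}\sim\beta_{j,d-j}$ will matter. Independently, let $(N_t)_{t\ge1}$ be the Markov chain with $N_1=1$ and
\begin{gather*}
N_{t+1}=\begin{cases}N_t+1&\text{with probability }\theta\,N_t/t,\\ N_t&\text{otherwise.}\end{cases}
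\end{gather*}
The chain is well defined because $1\le N_t\le t$ and $\theta\le1$.

For $k\ge2$, the state $k+1-i$ is reached at time $k$ either by a jump from $k-i$ or by staying at $k+1-i$. Adding the probabilities of these two cases is precisely the recursion (\ref{rec}), so that
\begin{gather}
a_i^{(k)}=\Pr(N_k=k+1-i),\quad 1\le i\le k.
\label{weights}
\end{gather}
Hence the weights are non-negative and sum to one, and the mixture (\ref{mix}) is the cdf of $W_{(N_k)}$. We now compute its moments.

\begin{lemma}[Moments of the mixture]\label{lemma_mom}
If $B\sim\beta_{1,k-1}$, then $\IE[B^n]\,\IE\big[W_{(N_k)}^{pn}\big]=\IE\big[W_{(1)}^{pn}\big]$ for all $n\in\IN$.
\end{lemma}
\begin{proof}
Put $m_j:=\IE[W_{(j)}^{pn}]$. By (i), $m_{j+1}-m_j=(p\,n/j)\,m_j$ for $j<d$. For $t<k$ we have $N_t<d$, and $\theta\,p=1$ gives
\begin{gather}
\IE\big[m_{N_{t+1}}\,\big|\,N_t\big]=m_{N_t}+\frac{\theta\,N_t}{t}\cdot\frac{p\,n}{N_t}\,m_{N_t}=\Big(1+\frac{n}{t}\Big)\,m_{N_t}.
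\label{key}
\end{gather}
Thus $\IE[W_{(N_k)}^{pn}]=\IE[m_{N_k}]=m_1\prod_{t=1}^{k-1}(1+n/t)$. By (i) again, the product equals $1/\IE[B^n]$.
\end{proof}

\begin{theorem}[Mai and Wang, 2021 \cite{maiwang21}]\label{thm}
Let $p\ge1$ and $1\le k\le d$. A positive random variable $V$ satisfies (\ref{willi}) if and only if $V\sim W_{(N_k)}$. In other words, (\ref{willi}) has exactly one solution in law, and its cdf is the convex combination (\ref{mix}) with the weights (\ref{rec}).
\end{theorem}
\begin{proof}
Take $B\sim\beta_{1,k-1}$ independent of $V$. For $y>0$ we have $\Pr(B>y)=(1-y)_+^{k-1}$ and $\Pr(W_{(1)}>y)=(1-y)_+^{d-1}$. The two sides of (\ref{willi}) are therefore $\Pr(B\,V^p>x)$ and $\Pr(W_{(1)}^p>x)$, and (\ref{willi}) says that
\begin{gather}
B\,V^p\sim W_{(1)}^p.
\label{product}
\end{gather}
By (ii), this is equivalent to $\IE[B^n]\,\IE[V^{pn}]=\IE[W_{(1)}^{pn}]$ for all $n\in\IN$. By Lemma \ref{lemma_mom}, the latter means that $V^p$ and $W_{(N_k)}^p$ have the same moments, which by (ii) is equivalent to $V\sim W_{(N_k)}$.
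\end{proof}

For $k=d$ we obtain $V_p\sim W_{(N_d)}$. This variable equals one exactly when the chain jumps in each of its first $d-1$ steps, which has probability $\theta^{d-1}$.

\section{Consequences for $\ell_p$-norm symmetric survival functions}\label{sec_sf}
The passage from Theorem \ref{thm} to the multivariate statement is the same as in \cite{maiwang21}, and we include it for completeness. Let $d\ge2$, and let $\bm{U}$ be independent of $V_p$ and uniform on the simplex $\{\bm{u}\ge\bm{0}:\norm{\bm{u}}_1=1\}$. Powers of vectors are taken in each coordinate. We consider generators of the form
\begin{gather}
\varphi(x)=\int_{(0,\infty)}\Big(1-\frac{x}{r}\Big)_+^{d-1}\,\nu(\mathrm{d}r),\quad x>0,
\label{gen}
\end{gather}
where the measure $\nu$ is finite on $(x,\infty)$ for every $x>0$. By \cite{williamson56}, these are the $d$-monotone functions that vanish at infinity.

\begin{lemma}[Decomposition of $\mu$]\label{lemma_dec}
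The measure $\mu(A):=\int\Pr\big(r\,V_p\,\bm{U}^{\theta}\in A\big)\,\nu(\mathrm{d}r)$ satisfies (\ref{sf}) with the generator (\ref{gen}).
\end{lemma}
\begin{proof}
Let $\bm{u}\ge\bm{0}$. If $\norm{\bm{u}}_1<1$, the part of the simplex above $\bm{u}$ is a copy of the simplex scaled by $1-\norm{\bm{u}}_1$. Otherwise it is empty. Hence $\Pr(\bm{U}>\bm{u})=(1-\norm{\bm{u}}_1)_+^{d-1}$, and Theorem \ref{thm} with $k=d$ yields
\begin{gather*}
\Pr\big(r\,V_p\,\bm{U}^{\theta}>\bm{x}\big)=\IE\Big[\Big(1-\frac{(\norm{\bm{x}}_p/r)^p}{V_p^p}\Big)_+^{d-1}\Big]=\Big(1-\frac{\norm{\bm{x}}_p}{r}\Big)_+^{d-1}.
\end{gather*}
It remains to integrate with respect to $\nu$.
\end{proof}

When $\nu$ is a probability measure, $\mu$ is the law of $R\,V_p\,\bm{U}^\theta$ with an independent $R\sim\nu$. Infinite $\nu$ give the exponent measures that are simulated in \cite[Section 5]{maiwang21}.

\begin{remark}[The assumption on the generator]
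It is asserted in \cite{maiwang21} that every generator in (\ref{sf}) is $d$-monotone. Genest and Ne\v{s}lehov\'a \cite{genest24} have pointed out that this fails in general. For instance, $\bm{U}^\theta$ has the generator $(1-x^p)_+^{d-1}$, which is not convex if $p>1$. We have therefore stated (\ref{gen}) as an assumption. Theorem \ref{thm} is not affected.
\end{remark}

\begin{example}[Real exponents and outer power Clayton copulas]
Let $a\ge k-1$ be real, and take $X_j\sim\beta_{j,a+1-j}$ for $1\le j\le k$, independent of the chain. The beta integral again gives $\IE[X_{j+1}^s]=(1+s/j)\,\IE[X_j^s]$ for $j<k$, and $X_1$ has survival function $(1-y)_+^a$. The proofs of Section \ref{sec_main} thus apply with $X_j$ in place of $W_{(j)}$. They show that $X_{N_k}$ is the unique solution in law of (\ref{willi}) with right-hand side $(1-x^\theta)_+^a$. For $k=d$, the computation in Lemma \ref{lemma_dec} then shows that $a\,X_{N_d}\,\bm{U}^\theta$ has survival function $(1-\norm{\bm{x}}_p/a)_+^a$, which is the model of \cite[Example 1]{maiwang21}.
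\end{example}

\appendix
\section{The signed recursion}
In \cite[Lemma 2]{maiwang21}, the functions $F_d^k$ are also described by $F_d^1=\beta_{1,d-1}$ and
\begin{gather}
F_d^k=c\,F_{d-1}^{k-1}+(1-c)\,F_d^{k-1},\quad c:=\theta\,\frac{d-1}{k-1},\quad 2\le k\le d.
\label{signed}
\end{gather}
This recursion was not needed above, but it also follows from Lemma \ref{lemma_mom}. For $n\in\IN$, the mixtures (\ref{mix}) satisfy
\begin{gather*}
M_d^k:=\int v^{pn}\,\mathrm{d}F_d^k(v)=\prod_{t=1}^{k-1}\Big(1+\frac nt\Big)\,\prod_{t=1}^{d-1}\Big(1+\frac{p\,n}{t}\Big)^{-1},
\end{gather*}
and consequently
\begin{gather*}
M_d^k-M_d^{k-1}=\frac{n}{k-1}\,M_d^{k-1}=c\,\big(M_{d-1}^{k-1}-M_d^{k-1}\big).
\end{gather*}
So $v^p$ has the same moments under the two cdfs $(F_d^k+c\,F_d^{k-1})/(1+c)$ and $(F_d^{k-1}+c\,F_{d-1}^{k-1})/(1+c)$. By (ii) these cdfs coincide, which is (\ref{signed}).

\begin{thebibliography}{9}

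\bibitem{charpentier14}
A.~Charpentier, A.-L.~Foug\`eres, C.~Genest, J.G.~Ne\v{s}lehov\'a, Multivariate Archimax copulas, J.\ Multivariate Anal.\ 126 (2014) 118--136.

\bibitem{genest24}
C.~Genest, J.G.~Ne\v{s}lehov\'a, On the Mai--Wang stochastic decomposition for $\ell_p$-norm symmetric survival functions on the positive orthant, J.\ Multivariate Anal.\ 203 (2024) 105331.

\bibitem{ho18}
M.-W.~Ho, L.F.~James, J.W.~Lau, Gibbs partitions, Riemann--Liouville fractional operators, Mittag-Leffler functions, and fragmentations derived from stable subordinators, arXiv:1802.05352 (2018).

\bibitem{maiwang21}
J.-F.~Mai, R.~Wang, Stochastic decomposition for $\ell_p$-norm symmetric survival functions on the positive orthant, J.\ Multivariate Anal.\ 184 (2021) 104760. Statement numbers refer to arXiv:2011.13302.

\bibitem{mcneil09}
A.J.~McNeil, J.~Ne\v{s}lehov\'a, Multivariate Archimedean copulas, $d$-monotone functions and $\ell_1$-norm symmetric distributions, Ann.\ Statist.\ 37 (2009) 3059--3097.

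\bibitem{pitman06}
J.~Pitman, Combinatorial Stochastic Processes, Lecture Notes in Mathematics 1875, Springer, Berlin, 2006.

\bibitem{williamson56}
R.E.~Williamson, Multiply monotone functions and their Laplace transforms, Duke Math.\ J.\ 23 (1956) 189--207.

\end{thebibliography}

\end{document}
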